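\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbf{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sums and products of conjugates]{Sharp sumset estimates for conjugate algebraic numbers and orbits of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

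\begin{document}

\begin{abstract}
We determine how few sums the conjugates of an algebraic number can have. For fixed $k\geq 2$ and large degree $n$, there are more than $n\,k^{\log n/\log\log n}$ distinct sums of $k$ conjugates. The same holds for products, provided that no quotient of distinct conjugates is a root of unity. In both cases the exponent of $k$ is asymptotically best possible.

More generally, we prove this estimate for every orbit of a finite group in a rational vector space. It follows that the progression-free sets of Salem--Spencer are asymptotically optimal among sets of integers with transitive additive symmetry. We also obtain a power saving when the Galois group involves no large alternating group.

The proofs combine the weak polynomial Freiman--Ruzsa theorem of Gowers--Green--Manners--Tao with the structure of finite subgroups of $\GL_r(\Q)$ and a discrete Pr\'ekopa--Leindler inequality.
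\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Arithmetic structure and symmetry tend to compete with each other. An arithmetic progression has very few sums, but its end points look quite different from its middle. The roots of an irreducible polynomial, on the other hand, are algebraically indistinguishable, and one expects this to limit the additive relations among them. Such relations have been studied by Smyth \cite{Smyth}, Dixon \cite{Dixon} and Girstmair \cite{Girstmair}, among others.

One way to quantify this is by linear algebra. Berry--Dubickas--Elkies--Poonen--Smyth \cite{BDEPS} found the largest degree of an algebraic number whose conjugates span a $\Q$-vector space of dimension $r$. It equals $2^r r!$ for all $r>10$. The conjugates of a number of degree $n$ therefore span at least $(1+o(1))\log n/\log\log n$ dimensions, and this is sharp.

In this paper we solve the corresponding problem for the measure of structure used in additive combinatorics. Given a finite set $A\subseteq\C$ and an integer $k\geq2$, write
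\[
kA=\{a_1+\dots+a_k: a_i\in A\}\quad\text{and}\quad A^{(k)}=\{a_1\cdots a_k: a_i\in A\}.
\]
How small can these sets be when $A$ is the set of conjugates of an algebraic number of degree $n$? Generically one has $|A+A|=n(n+1)/2$. The sum of the square roots of $r$ distinct primes has $n=2^r$ and $|A+A|=3^r$, so that a power saving is possible.

We are not aware of earlier work aimed at this question, but general theorems give some lower bounds. Freiman's lemma \cite[Chapter 5]{TV} and the result of \cite{BDEPS} yield $|A+A|\gg n\log n/\log\log n$. One does better by noting that $A$ contains no non-trivial three-term progression, since an automorphism would move the middle term to a vertex of the convex hull of $A$. A theorem of Ruzsa \cite{Ruzsa} and Raghavan's bound in Roth's theorem \cite{Raghavan} then give
\[
|A+A|\geq n\exp\big((\log n)^{1/6-o(1)}\big).
\]
By Behrend's construction \cite{Behrend}, no argument which uses only the absence of progressions, or even convex position, can go beyond $n\exp(O(\sqrt{\log n}))$. Our main result shows that the truth is much larger.

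\begin{theorem}\label{main}
For every $k\geq 2$ there exists $n_0(k)$ with the following property. Let $A$ be the set of conjugates of an algebraic number of degree $n\geq n_0(k)$. Then
\begin{equation}\label{mainbound}
|kA|>n\,k^{\log n/\log\log n}.
\end{equation}
If no quotient of two distinct elements of $A$ is a root of unity, then the same lower bound holds for $|A^{(k)}|$.
\end{theorem}

Some hypothesis is needed for products, as the conjugates of $2^{1/n}$ satisfy $|A^{(k)}|=n$. Both estimates are optimal, including the constant in the exponent.

\begin{theorem}\label{sharp}
For infinitely many $n$ there are two algebraic numbers of degree $n$, with sets of conjugates $A$ and $B$, such that no quotient of two distinct elements of $B$ is a root of unity and
\[
|kA|=|B^{(k)}|\leq n\,k^{(1+o(1))\log n/\log\log n}
\]
for all $k\geq2$. Here $o(1)$ tends to zero as $n\to\infty$, uniformly in $k$.
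\end{theorem}

In particular, the least possible size of $A+A$ is governed by the exponent
\[
1+\frac{\log 2+o(1)}{\log\log n}.
\]
One may read \eqref{mainbound} as saying that each of the dimensions guaranteed by \cite{BDEPS} costs a full factor of $k$, as it would for a convex body. This is special to sets with symmetry. An arbitrary finite set of dimension $r$ can have $|A+A|\leq (r+1)|A|$.

The examples in Theorem \ref{sharp} have a symmetric group as their Galois group. Our next result shows that large alternating groups cannot be avoided. Recall that a \emph{section} of a group is a quotient of a subgroup.

\begin{theorem}\label{sections}
There is an absolute constant $c>0$ such that the following holds. Let $b\geq 4$, and let $A$ be the set of roots of an irreducible polynomial in $\Q[x]$ whose Galois group has no section isomorphic to $\Alt(b+1)$. Then
\[
|A+A|\geq |A|^{1+c/\log b}.
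\]
\end{theorem}

Taking $b=4$, we obtain a uniform power saving for all numbers that are expressible by radicals. The dependence on $b$ is of the right order, see Example \ref{bexample}.

We can also describe the polynomials whose roots have few sums, without assuming irreducibility.

\begin{theorem}\label{structure}
Let $A$ be the set of roots of a non-constant polynomial $f\in\Q[x]$, and suppose that $|A+A|\leq K|A|$ with $K\geq3$. Then the splitting field of $f$ contains a Galois-stable $\Q$-subspace $U$ of dimension $O(\log K)$ such that every $\alpha\in A$ can be written as
\[
\alpha=\beta+\gamma,\quad\text{with}\quad [\Q(\beta):\Q]\leq K^{O(1)}\quad\text{and}\quad\gamma\in U.
\]
Moreover, every irreducible factor of $f$ has degree at most $K^{O(\log\log K)}$.
\end{theorem}

The proof of Theorem \ref{main} has three steps. The first starts from the weak polynomial Freiman--Ruzsa theorem of Gowers--Green--Manners--Tao \cite{GGMT}, which rests on work of Green--Manners--Tao \cite{GMT}. It places a large part of $A$ in a coset of a subspace of dimension $O(\log K)$. The technique of pairing this statement with an estimate that depends only on the rank is due to Chang \cite{Chang} and Mudgal \cite{Mudgal}, and was extended to algebraic groups by Harrison--Mudgal--Schmidt \cite{HMS}. In those papers the rank estimate comes from Diophantine geometry. Ours comes from finite linear groups, and so we need the subspace to be Galois-stable. Proposition \ref{invariant} achieves this with only a polynomial loss. Together with Minkowski's bound for finite subgroups of $\GL_r(\Q)$, it already gives $|A+A|\geq n^{1+c/\log\log n}$.

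The other two steps produce the sharp constant. In Proposition \ref{frame} we show that a finite subgroup of $\GL_r(\Q)$ has a subgroup of index $e^{O(r)}$ which permutes a spanning set of at most $2r$ vectors. This supplies coordinates on $A$, each of which carries at most $\log(2r)$ units of entropy, up to a small total error. It is the one place in the proof where the classification of finite simple groups is used. Since the total entropy is $\log n$, about $\log n/\log(2r)$ of these coordinates must be hard to guess from the preceding ones. Finally, Proposition \ref{guess} shows that each such coordinate multiplies the size of $kA$ by $k$.

\subsection*{Outline}
We state our general result on orbits, along with two consequences, in \S\ref{further}. In \S\ref{setup} we collect the facts about entropy, sumsets and finite groups that we quote. The three steps above occupy \S\ref{freiman}, \S\ref{groups} and \S\ref{sumsets}. We put them together in \S\ref{proofs}, where all the lower bounds are proved. The extremal examples, including those of Theorem \ref{sharp}, are constructed in Appendix \ref{examples}.

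\subsection*{Notation}
The expressions $X\ll Y$ and $X=O(Y)$ both mean that $|X|\leq CY$ for an absolute constant $C$. Logarithms are natural, and we abbreviate
\[
L(n)=\log n/\log\log n.
\]
For a subset $A$ of a $\Q$-vector space and $\lambda\in\Q$, we put $\lambda\cdot A=\{\lambda a:a\in A\}$. The \emph{standard representation} of $\Alt(m)$ is its action on the vectors in $\Q^m$ with coordinate sum zero, or the complexification of this action.

\section{Further applications}\label{further}

\subsection{Orbits of finite groups}
Theorem \ref{main} uses nothing about the Galois action except that it is $\Q$-linear. The general statement is uniform in $k$ and allows dilates, so that it also covers difference sets.

\begin{theorem}\label{orbit}
There is an absolute constant $C>0$ with the following property. Let $G$ be a finite group acting linearly on a $\Q$-vector space $V$, and let $A\subseteq V$ be an orbit. Let $k\geq2$ and $K\geq 3$, and suppose that
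\[
|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\leq K|A|
\]
for some non-zero $\lambda_1,\dots,\lambda_k\in\Q$. Then
\[
\log|A|\leq\Big(\frac{\log\log K}{\log k}+C\Big)\log K.
\]
\end{theorem}

\subsection{Points on algebraic groups}
The two halves of Theorem \ref{main} concern the additive and the multiplicative group. The same bound holds on elliptic curves and abelian varieties, with no dependence on the group or on the ground field.

\begin{corollary}\label{alggroup}
Let $\mathcal G$ be a commutative algebraic group over a field $F$ of characteristic zero, and let $A\subseteq\mathcal G(\overline F)$ be an orbit of $\Gal(\overline F/F)$. Let $n$ be the number of classes of $A$ modulo torsion. If $n\geq n_0(k)$, then the $k$-fold sumset of $A$ in $\mathcal G(\overline F)$ has more than $n\,k^{L(n)}$ elements.
\end{corollary}

\subsection{The Salem--Spencer construction}
Salem--Spencer \cite{SS} constructed progression-free subsets of $\{1,\dots,N\}$ of size $N2^{-(1+o(1))L(N)}$ by permuting a fixed string of digits. Behrend \cite{Behrend} improved on this by replacing the orbit with a sphere. We show that some loss of symmetry was necessary.

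\begin{definition}
Let $A\subseteq\Z$ be finite. A permutation $\sigma$ of $A$ is a \emph{Freiman automorphism} if, for all $a,b,c,d\in A$, the equations $a+b=c+d$ and $\sigma a+\sigma b=\sigma c+\sigma d$ are equivalent. We call $A$ \emph{homogeneous} if its Freiman automorphisms act transitively.
\end{definition}

\begin{corollary}\label{homog}
A homogeneous set $A$ of $n\geq n_0(2)$ integers satisfies $|A+A|>n\,2^{L(n)}$. Consequently, every homogeneous subset of $\{1,\dots,N\}$ has at most $N2^{-(1-o(1))L(N)}$ elements.
\end{corollary}

The Salem--Spencer sets are homogeneous and attain the latter bound, see Example \ref{ssexample}.

\section{Setup}\label{setup}

\subsection{Entropy}
All random variables take finitely many values. We write $\H(Y)$ and $\H(Y\mid W)$ for Shannon entropy and conditional entropy, and we use the chain rule and subadditivity freely. Define
\[
\err(Y\mid W)=\min_{\psi}\,\mathbb P\big(Y\neq\psi(W)\big),
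\]
where $\psi$ ranges over all functions. When $W$ is constant, this equals $1-\max_y\mathbb P(Y=y)$. We need the following form of Fano's inequality.

\begin{lemma}\label{fano}
Suppose that, conditionally on any value of $Z$, the variable $Y$ takes at most $q$ values. Then for every $W$,
\[
\H(Y\mid W,Z)\leq\log2+\err(Y\mid W)\log q.
\]
\end{lemma}

\begin{proof}
Let $\psi$ attain the minimum, and let $I$ be the indicator of the event $Y\neq\psi(W)$. Then $\H(Y\mid W,Z)\leq \H(I)+\H(Y\mid W,Z,I)$, and $\H(I)\leq\log 2$. If $I=0$ then $W$ determines $Y$. If $I=1$ then $Z$ leaves at most $q$ possibilities for $Y$.
\end{proof}

\subsection{Sumsets}
We use two classical inequalities, for which see \cite[Chapters 5 and 6]{TV}. For finite, non-empty sets $T_1,\dots,T_k\subseteq\Q$ one has
\begin{equation}\label{cd}
|T_1+\dots+T_k|\geq|T_1|+\dots+|T_k|-(k-1).
\end{equation}
Pl\"unnecke's inequality states that if $B,B'$ are finite, non-empty subsets of an abelian group with $|B+B'|\leq K|B'|$, then $|B+B|\leq K^2|B'|$.

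Our main input from additive combinatorics is \cite[Theorem 1.3]{GGMT}. It is stated there for subsets of $\Z^D$, and the version below follows by clearing denominators.

\begin{lemma}\label{wpfr}
There are absolute constants $C_1,C_2>0$ such that the following holds. Let $A$ be a finite, non-empty subset of a $\Q$-vector space with $|A+A|\leq K|A|$. Then some coset of a subspace of dimension at most $C_2\log K$ contains at least $K^{-C_1}|A|$ elements of $A$.
\end{lemma}

\subsection{Finite groups}
Minkowski proved that the order of a finite subgroup of $\GL_r(\Q)$ is divisible by a prime $p$ at most $\sum_{i\geq0}\lfloor r/(p^i(p-1))\rfloor$ times, see \cite{GL}. Since $p\leq 2(p-1)$, Legendre's formula gives
\begin{equation}\label{minkowski}
|G|\leq(2r)!\qquad\text{for every finite } G\leq\GL_r(\Q).
\end{equation}
For Theorem \ref{sections} we also use a result of Mar\'oti \cite[Corollary 1.5]{Maroti}. If $b\geq4$ and $G\leq\Sym(m)$ has no alternating composition factor of degree greater than $b$, then
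\begin{equation}\label{maroti}
|G|\leq(b!)^{(m-1)/(b-1)}\leq b^m.
\end{equation}

Every finite group $N$ has a largest nilpotent normal subgroup $P$, its Fitting subgroup, and a layer $E$. The layer is a characteristic subgroup, and it is the central product of the components of $N$, that is, of its subnormal quasisimple subgroups. The centraliser of $PE$ in $N$ is contained in $PE$, see \cite[\S31]{Asch}. The next lemma records what we need from the classification of finite simple groups.

\begin{lemma}\label{cfsg}
Let $E$ be a finite quasisimple group with a faithful irreducible complex representation $\rho$ of degree $e$, and let $S=E/Z(E)$. Then one of the following holds.
\begin{enumerate}
\item One has $\log|\Aut S|\ll\sqrt e\log e$.
\item One has $e\geq14$ and $E\cong\Alt(e+1)$, and $\rho$ is the standard representation.
\end{enumerate}
In either case $\log|\Aut S|\ll e\log e$.
\end{lemma}

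\begin{proof}
As $e\geq2$, any finite list of groups $S$ can be absorbed into (1). Every finite simple group is generated by two elements \cite{AG}, so $|\Aut S|\leq|S|^2$.

Suppose that $S$ is of Lie type, of rank $\ell$ over $\mathbb F_q$. The bounds of Landazuri--Seitz \cite{LS} give $\ell\log q\ll\log e$. Hence $\log|S|\ll\ell^2\log q\ll(\log e)^2$, and (1) holds.

Suppose that $S=\Alt(m)$ with $m\geq15$. If $E\neq S$, then $E$ is the double cover of $S$, and $e\geq2^{\lfloor m/2\rfloor-1}$ by work of Schur \cite{Schur}. Now let $E=S$. By \cite{Rasala}, an irreducible character of $\Sym(m)$ has degree at least $m(m-3)/2$ unless it restricts to the trivial or the standard character of $\Alt(m)$. So either $\rho$ is standard or $e\geq m(m-3)/4$. Thus, outside case (2), we have $m\ll\sqrt e$ and $\log|S|\leq m\log m\ll\sqrt e\log e$.
\end{proof}

The proof also shows that, for $m\geq15$, every faithful complex representation of $\Alt(m)$ has degree at least $m-1$.

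\section{An invariant Freiman-type theorem}\label{freiman}

The subspace given by Lemma \ref{wpfr} need not respect the symmetries of $A$. We repair this by minimising a submodular function, a device familiar from Harder--Narasimhan filtrations and from Hamidoune's isoperimetric method \cite{Ham}.

\begin{proposition}\label{invariant}
Let $G$ be a group acting linearly on a $\Q$-vector space $V$. Let $A\subseteq V$ be a finite, non-empty, $G$-invariant set with $|A+A|\leq K|A|$. Then there is a $G$-invariant subspace $U\subseteq V$ such that $\dim U\ll\log K$ and $A$ meets at most $K^{O(1)}$ cosets of $U$.
\end{proposition}

\begin{proof}
We may assume that $A$ spans $V$. We begin with a covering observation. Suppose that a coset of a subspace $W$ meets $A$ in a set $A'$ with $|A'|\geq K^{-s}|A|$. If $a_1,\dots,a_t\in A$ are distinct modulo $W$, then the sets $a_i+A'$ are disjoint subsets of $A+A$. Therefore
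\begin{equation}\label{cover}
A\text{ meets at most }K^{s+1}\text{ cosets of }W.
\end{equation}

Let $X$ be uniformly distributed on $A$. For a subspace $W\subseteq V$, write $X_W$ for the image of $X$ in $V/W$, and set
\[
\tau(W)=\H(X_W)+\dim W.
\]
This function takes only finitely many values. By Lemma \ref{wpfr} and \eqref{cover}, its minimum is at most $C_3\log K$, where $C_3=C_1+C_2+1$.

Let $W,W'$ be two subspaces. The variable $X_{W\cap W'}$ carries the same information as the pair $(X_W,X_{W'})$, while $X_{W+W'}$ is a function of each member of this pair. Subadditivity of entropy, conditionally on $X_{W+W'}$, gives
\[
\H(X_{W\cap W'})+\H(X_{W+W'})\leq\H(X_W)+\H(X_{W'}).
\]
Dimensions satisfy the same relation with equality, and so
\[
\tau(W\cap W')+\tau(W+W')\leq\tau(W)+\tau(W').
\]
It follows that the sum of two minimisers of $\tau$ is a minimiser. Hence a minimiser $U$ of largest dimension contains all the others. For $g\in G$, the variables $gX$ and $X$ have the same distribution, so $gU$ is also a minimiser. Thus $U$ is $G$-invariant.

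Finally, both $\dim U$ and $\H(X_U)$ are at most $C_3\log K$. The entropy bound implies that $X_U$ takes some value with probability at least $K^{-C_3}$, and another application of \eqref{cover} completes the proof.
\end{proof}

\section{Finite linear groups over $\Q$}\label{groups}

The aim of this section is to show that a finite rational linear group is a permutation group of small degree, up to an exponential index.

\begin{proposition}\label{frame}
There is an absolute constant $C_4\geq 1$ such that the following holds. Let $V$ be a $\Q$-vector space of dimension $r\geq1$, and let $G\leq\GL(V)$ be finite. Then $V$ has a spanning set $\Phi$ with $|\Phi|\leq2r$ whose setwise stabiliser has index at most $C_4^{\,r}$ in $G$.
\end{proposition}

We call a finite group $N\leq\GL(V)$ \emph{primitive} if $V$ is not a direct sum of two or more non-zero $\Q$-subspaces that are permuted by $N$. We treat such groups first. The analysis through the Fitting subgroup and the layer is the standard one, as in work of Weisfeiler \cite{Weis}, Collins \cite{Collins} and Nikolov--Pyber \cite{NP} over $\C$. We give the details since we need a statement over $\Q$.

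\begin{lemma}\label{primitive}
Let $N\leq\GL(V)$ be primitive, where $\dim_\Q V=d\geq1$, and put $\Delta=\sqrt d\,(\log 2d)^2$. Then one of the following holds.
\begin{enumerate}
\item One has $|N|\leq e^{O(\Delta)}$.
\item The group $N$ has a subgroup $M\cong\Alt(m)$ of index at most $e^{O(\Delta)}$, and the $\Q M$-module $V$ is a direct sum of standard representations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be any normal subgroup of $N$. The isotypic components of the $\Q M$-module $V$ are permuted by $N$, so there is only one. Its complex irreducible constituents are Galois conjugate, and hence have the same kernel. As $V$ is faithful, we conclude that
\begin{equation}\label{star}
\begin{gathered}
\text{the irreducible constituents of $V\otimes\C$ under $M$}\\
\text{are faithful and Galois conjugate to each other.}
\end{gathered}
\end{equation}

Let $Z$ be maximal among the abelian normal subgroups of $N$. By \eqref{star}, the group $Z$ is cyclic. If $z$ is its order, then all $\varphi(z)$ faithful characters of $Z$ occur in $V\otimes\C$. Thus $\varphi(z)\leq d$ and $z\leq2\varphi(z)^2\leq 2d^2$. The centraliser $N_0$ of $Z$ is normal in $N$, of index at most $\varphi(z)\leq d$. By the maximality of $Z$,
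\begin{equation}\label{inZ}
\text{every abelian characteristic subgroup of $N_0$ lies in $Z$.}
\end{equation}
Let $P$ and $E$ be the Fitting subgroup and the layer of $N_0$. The centraliser of $PE$ in $N_0$ is the centre of $PE$, which lies in $Z$ by \eqref{inZ}. Considering the action of $N_0$ on $P$ and $E$ by conjugation, we obtain
\begin{equation}\label{order}
|N|\leq 2d^3\,|\Aut P|\,|\Aut E|.
\end{equation}

We first bound $|\Aut P|$. By \eqref{inZ}, the centre of $P$ is $Z$. Suppose that $P$ has nilpotency class $c\geq3$. Then the term $\gamma_{c-1}(P)$ of the lower central series is abelian, because $2(c-1)>c$. It is therefore central by \eqref{inZ}, which gives the contradiction $\gamma_c(P)=1$. So $[P,P]\leq Z$.

Let $\chi$ be an irreducible constituent of $V\otimes\C$ under $P$. It is faithful by \eqref{star}. For $g\in P\setminus Z$, there is some $h\in P$ with $h^{-1}gh=gy$ and $1\neq y\in Z$. Since $y$ acts as a scalar different from $1$, we get $\chi(g)=0$. Hence
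\[
|P|=\sum_{g\in P}|\chi(g)|^2=z\,\chi(1)^2\leq2d^4.
\]
As $P$ is generated by at most $\log_2|P|$ elements, we find that $\log|\Aut P|\ll(\log 2d)^2$.

Next, let $E_1,\dots,E_t$ be the components of $N_0$, and put $S_i=E_i/Z(E_i)$. Since $E$ is perfect, $\Aut E$ embeds in $\Aut(S_1\times\dots\times S_t)$, and so
\begin{equation}\label{autE}
|\Aut E|\leq t!\,\prod_{i=1}^t|\Aut S_i|.
\end{equation}
By \eqref{star}, an irreducible constituent of $V\otimes\C$ under $E$ is a tensor product of faithful irreducible representations $\rho_i$ of the groups $E_i$. Their degrees $e_i\geq2$ satisfy $e_1\cdots e_t\leq d$. In particular $t\leq\log_2d$, and at most one $e_i$ exceeds $\sqrt d$.

By Lemma \ref{cfsg}, we have $\log|\Aut S_i|\ll\sqrt d\log 2d$ for every $i$, with at most one exception. An exceptional index $i$ has $e_i>\sqrt d$ and $E_i\cong\Alt(m)$ with $m=e_i+1\geq15$, and $\rho_i$ is standard. If there is no exception, then \eqref{order} and \eqref{autE} give (1).

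Otherwise, let $M=E_i$ be the exceptional component. Since $|\Aut M|=2|M|$, the same inequalities show that $M$ has index at most $e^{O(\Delta)}$ in $N$. No other component $E_j$ is isomorphic to $M$, as that would force $e_j\geq m-1>\sqrt d$. The group $N$ permutes the components, so $M$ is normal in $N$. The standard character is rational, and thus by \eqref{star} the character of $M$ on $V$ is a multiple of it. Rational representations with equal characters are isomorphic, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{frame}]
Suppose first that $G$ is primitive. In case (1) of Lemma \ref{primitive}, we take $\Phi$ to be any basis. In case (2), each standard summand has dimension $m-1$ and is spanned by $m$ vectors that are permuted by $M$. We take $\Phi$ to be the union of these sets, so that $|\Phi|\leq rm/(m-1)\leq2r$. As $\sqrt r(\log2r)^2\ll r$, the proposition holds for primitive groups with some absolute constant $C_4$.

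In general, choose a decomposition $V=V_1\oplus\dots\oplus V_s$ into non-zero subspaces permuted by $G$, with $s$ as large as possible. Let $G_i$ be the stabiliser of $V_i$. Its image in $\GL(V_i)$ is primitive. Indeed, a proper decomposition of $V_i$ permuted by $G_i$ could be transported to all the translates of $V_i$, and this would increase $s$.

Pick one summand $V_i$ from each $G$-orbit. The primitive case provides a spanning set $\Phi_i\subseteq V_i$, of size at most $2\dim V_i$, that has at most $C_4^{\dim V_i}$ translates under $G_i$. Let $\mathcal F$ be the family of all $G$-translates of the chosen sets $\Phi_i$. If $V_j=gV_i$ with $V_i$ chosen, then the members of $\mathcal F$ inside $V_j$ are the sets $gh\Phi_i$ with $h\in G_i$. So there are at most $C_4^{\dim V_j}$ of them, and each spans $V_j$.

Now form $\Phi$ by taking one member of $\mathcal F$ inside each $V_j$ and taking their union. Then $\Phi$ spans $V$ and $|\Phi|\leq2r$. Every $G$-translate of $\Phi$ is a union of the same kind. The number of translates is therefore at most $\prod_jC_4^{\dim V_j}=C_4^{\,r}$.
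\end{proof}

\section{Sumsets and unpredictable coordinates}\label{sumsets}

In this section no group action is present. We bound a sumset from below in terms of the expected number of mistakes made when the coordinates of a random element are guessed one after another.

\begin{proposition}\label{guess}
Let $A$ be a finite, non-empty subset of a $\Q$-vector space $V$, and let $X$ be uniformly distributed on $A$. Let $f_1,\dots,f_r:V\to\Q$ be linear, and set
\[
\varepsilon_j=\err\big(f_j(X)\mid f_1(X),\dots,f_{j-1}(X)\big).
\]
Then for all $k\geq2$ and all non-zero $\lambda_1,\dots,\lambda_k\in\Q$, one has
\[
|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq k^{\varepsilon_1+\dots+\varepsilon_r}|A|.
\]
\end{proposition}

The argument is a discrete version of the usual inductive proof of the Pr\'ekopa--Leindler inequality. Related discrete inequalities appear in work of Matolcsi--Ruzsa--Shakan--Zhelezov \cite{MRSZ}.

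Fix $k$. We attach to every finite, non-empty set $B\subseteq V$ a weight $w(B)>0$, by recursion on the length of the list $f_1,\dots,f_r$. If $r=0$, we put $w(B)=|B|$. If $r\geq1$, let $w'$ be the weight for the list $f_2,\dots,f_r$, and write $B_s=B\cap f_1^{-1}(s)$. We then put
\begin{equation}\label{weight}
w(B)=k\sum_{s}w'(B_s)-(k-1)\max_s w'(B_s),
\end{equation}
where $s$ runs over $f_1(B)$. By induction, $w(\lambda\cdot B)=w(B)$ for all non-zero $\lambda\in\Q$.

\begin{lemma}\label{pl}
For all finite, non-empty sets $B_1,\dots,B_k\subseteq V$, one has
\[
|B_1+\dots+B_k|\geq\big(w(B_1)\cdots w(B_k)\big)^{1/k}.
\]
\end{lemma}

\begin{proof}
We induct on $r$. For $r=0$, the sumset is at least as large as each $B_i$. Let $r\geq1$, and write $\Sigma=B_1+\dots+B_k$. For $s\in f_1(B_i)$, define
\[
u_i(s)=w'((B_i)_s)/m_i,\quad\text{where}\quad m_i=\max_s w'((B_i)_s),
\]
and put $m=(m_1\cdots m_k)^{1/k}$. If $s=s_1+\dots+s_k$ with $s_i\in f_1(B_i)$, then the fibre $\Sigma_s$ contains $(B_1)_{s_1}+\dots+(B_k)_{s_k}$. The inductive hypothesis gives
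\[
|\Sigma_s|\geq m\,\big(u_1(s_1)\cdots u_k(s_k)\big)^{1/k}\geq m\min_i u_i(s_i).
\]

For $0<t<1$, the sets $T_i(t)=\{s:u_i(s)>t\}$ are non-empty, and $|\Sigma_s|>mt$ for every $s\in T_1(t)+\dots+T_k(t)$. Using \eqref{cd}, and writing $a_i=\sum_su_i(s)\geq 1$, we obtain
\[
|\Sigma|\geq m\int_0^1\Big(\sum_{i=1}^k|T_i(t)|-(k-1)\Big)\,dt=m\Big(\sum_{i=1}^ka_i-(k-1)\Big).
\]
The last bracket is the arithmetic mean of the positive numbers $ka_i-(k-1)$, so it is at least their geometric mean. Since $m_i(ka_i-(k-1))=w(B_i)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{guess}]
By Lemma \ref{pl}, it is enough to show that
\begin{equation}\label{wlower}
\log\frac{w(A)}{|A|}\geq(\varepsilon_1+\dots+\varepsilon_r)\log k.
\end{equation}
This is trivial for $r=0$, and we again use induction. Put $p_s=|A_s|/|A|$, and let $s^*$ attain the maximum in \eqref{weight} for $B=A$. Then
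\[
\frac{w(A)}{|A|}=\sum_sp_s\,c_s\,\frac{w'(A_s)}{|A_s|},
\]
where $c_{s^*}=1$ and $c_s=k$ for $s\neq s^*$. By concavity of the logarithm,
\[
\log\frac{w(A)}{|A|}\geq(1-p_{s^*})\log k+\sum_sp_s\log\frac{w'(A_s)}{|A_s|}.
\]
We have $1-p_{s^*}\geq\varepsilon_1$. For $j\geq2$, let $\varepsilon_{j,s}$ be the error probability for $f_j$ associated with the set $A_s$ and the list $f_2,\dots,f_r$. An optimal guess may be chosen separately for each value of $f_1(X)$, so $\varepsilon_j=\sum_sp_s\varepsilon_{j,s}$. Applying the inductive hypothesis to each $A_s$ now gives \eqref{wlower}.
\end{proof}

\section{Proofs of main results}\label{proofs}

We start with the general theorem on orbits.

\begin{proof}[Proof of Theorem \ref{orbit}]
Write $A=Gx$, and assume as we may that $A$ spans $V$. The hypothesis implies that $|\lambda_1\cdot A+\lambda_2\cdot A|\leq K|A|$, and so Pl\"unnecke's inequality gives $|A+A|\leq K^2|A|$. By Proposition \ref{invariant}, there is a $G$-invariant subspace $U$ of dimension $r\ll\log K$ such that $A$ meets at most $K^{O(1)}$ cosets of $U$. If $r=0$, then $|A|\leq K^{O(1)}$ and we are done, because $\log\log K>0$. So assume that $r\geq1$.

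By Maschke's theorem, there is a $G$-equivariant projection $\pi:V\to U$. We apply Proposition \ref{frame} to the image of $G$ in $\GL(U^*)$. This gives a spanning set $\Phi\subseteq U^*$ with $|\Phi|\leq2r$, and a subgroup $G_0\leq G$ of index at most $C_4^{\,r}$ that permutes $\Phi$. Choose a basis $\phi_1,\dots,\phi_r$ of $U^*$ from $\Phi$, and put $f_j=\phi_j\circ\pi$.

Let $g$ be uniformly distributed on $G$. Then $X=gx$ is uniformly distributed on $A$. Let $X_U$ be its image in $V/U$, and let $Z$ be the coset $G_0g$. We have
\begin{equation}\label{side}
\H(X_U)+\H(Z)\ll\log K+r\ll\log K.
\end{equation}
Suppose that $Z=G_0g_1$, so that $g=hg_1$ for some $h\in G_0$. Then
\[
f_j(X)=(\phi_j\circ h)\big(\pi(g_1x)\big),\quad\text{with}\quad\phi_j\circ h\in\Phi.
\]
Thus $f_j(X)$ takes at most $2r$ values once $Z$ is fixed. With $\varepsilon_j$ as in Proposition \ref{guess}, Lemma \ref{fano} yields
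\begin{equation}\label{onestep}
\H\big(f_j(X)\mid f_1(X),\dots,f_{j-1}(X),Z\big)\leq\log2+\varepsilon_j\log(2r).
\end{equation}

The vector $X-\pi(X)$ is determined by $X_U$, and $\pi(X)$ is determined by $f_1(X),\dots,f_r(X)$. The chain rule, together with \eqref{side} and \eqref{onestep}, therefore gives
\begin{align*}
\log|A|=\H(X)&\leq\H(X_U)+\H(Z)+\H\big(f_1(X),\dots,f_r(X)\mid Z\big)\\
&\leq O(\log K)+(\varepsilon_1+\dots+\varepsilon_r)\log(2r).
\end{align*}
By Proposition \ref{guess}, we have $\varepsilon_1+\dots+\varepsilon_r\leq\log K/\log k$. Since $\log(2r)\leq\log\log K+O(1)$, the theorem follows.
\end{proof}

We next deduce Corollary \ref{alggroup}, and with it our main theorem.

\begin{proof}[Proof of Corollary \ref{alggroup} and Theorem \ref{main}]
We claim that every orbit $A$ as in Theorem \ref{orbit}, of size $n\geq n_0(k)$, satisfies
\begin{equation}\label{orbitbound}
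|kA|>n\,k^{L(n)}.
\end{equation}
If not, we may apply Theorem \ref{orbit} with $K=k^{L(n)}$, which is at least $3$ for large $n$. This gives
\[
\log n\leq L(n)\big(\log\log n-\log\log\log n+\log\log k+C\log k\big).
\]
The right hand side is smaller than $\log n$ once $n$ is large in terms of $k$, and the claim follows.

In the setting of Corollary \ref{alggroup}, let $\Omega/F$ be a finite Galois extension with $A\subseteq\mathcal G(\Omega)$. The group $\Gal(\Omega/F)$ acts linearly on $V=\mathcal G(\Omega)\otimes_\Z\Q$. The kernel of the map $\mathcal G(\Omega)\to V$ is the torsion subgroup, so the image of $A$ is an orbit of size $n$. The $k$-fold sumset of $A$ maps onto the $k$-fold sumset of this orbit, and \eqref{orbitbound} proves the corollary.

Theorem \ref{main} is the case where $F=\Q$ and $\mathcal G$ is the additive or the multiplicative group. In both cases the elements of $A$ are distinct modulo torsion.
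\end{proof}

The remaining two theorems from \S\ref{intro} do not need \S\ref{sumsets}.

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\Omega$ be the splitting field of $f$, viewed as a $\Q$-vector space, and let $G=\Gal(\Omega/\Q)$. Let $U\subseteq\Omega$ be the subspace given by Proposition \ref{invariant}, put $r=\dim U$, and let $\pi:\Omega\to U$ be a $G$-equivariant projection. For $\alpha\in A$, set $\gamma=\pi(\alpha)$ and $\beta=\alpha-\gamma$.

The conjugate $g\beta=g\alpha-\pi(g\alpha)$ depends only on the class of $g\alpha\in A$ modulo $U$. So $\beta$ has degree at most $K^{O(1)}$. The degree of $\gamma$ is at most the order of the image $\overline G$ of $G$ in $\GL(U)$. Consequently
\begin{equation}\label{degree}
[\Q(\alpha):\Q]\leq K^{O(1)}\,|\overline G|.
\end{equation}
By \eqref{minkowski} and the bound $r\ll\log K$, the right hand side is at most $K^{O(\log\log K)}$.
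\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Put $K=|A+A|/|A|$ and keep the notation of the preceding proof. The derivation of \eqref{degree} is valid for all $K\geq1$, and it shows that $|A|\leq K^{O(1)}|\overline G|$. If $r=0$, then $\overline G$ is trivial. Otherwise, Proposition \ref{frame} gives a subgroup $\overline G_0\leq\overline G$ of index at most $C_4^{\,r}$ that permutes a spanning set of at most $2r$ vectors. The action on this set is faithful.

As $\overline G_0$ is a section of $G$, it has no alternating composition factor of degree greater than $b$. Hence $|\overline G_0|\leq b^{2r}$ by \eqref{maroti}. In both cases we conclude that
\[
\log|A|\ll\log K+r\log b\ll\log K\log b,
\]
which is the required estimate.
\end{proof}

Finally, we turn to homogeneous sets of integers.

\begin{proof}[Proof of Corollary \ref{homog}]
Take the $\Q$-vector space with basis $(e_a)_{a\in A}$. Let $V$ be its quotient by the span of all the vectors $e_a+e_b-e_c-e_d$ with $a+b=c+d$, and let $v_a\in V$ be the image of $e_a$. The assignment $v_a\mapsto a$ extends to a linear map $V\to\Q$. So the $v_a$ are distinct, and $v_a+v_b=v_c+v_d$ holds precisely when $a+b=c+d$.

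The Freiman automorphisms of $A$ act linearly on $V$, and $\{v_a:a\in A\}$ is an orbit. Its sumset has the same size as $A+A$, so \eqref{orbitbound} gives the first assertion.

Now let $A\subseteq\{1,\dots,N\}$ be homogeneous of size $n$. We may assume that $N$ is large and $n\geq N2^{-L(N)}$. Then $L(n)=(1+o(1))L(N)$, and the second assertion follows from $n\,2^{L(n)}<|A+A|<2N$.
\end{proof}

\appendix

\section{Extremal examples}\label{examples}

The examples in this appendix are built from the digit strings of Salem--Spencer \cite{SS}. Let $d$ be a large integer, and put $m=\lceil(\log d)^2\rceil$ and $r=dm$. Let $D\subseteq\{0,\dots,d-1\}^r$ be the set of vectors in which every digit occurs exactly $m$ times. This is an orbit of $\Sym(r)$. Its size $n=r!/(m!)^d$ is the largest of at most $(r+1)^d$ multinomial coefficients whose sum is $d^r$. Therefore
\begin{equation}\label{Dsize}
d^r(r+1)^{-d}\leq n\leq d^r.
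\end{equation}
As $d\to\infty$ we have $d\log(r+1)=o(r)$. It follows that $\log n\sim r\log d$ and $\log\log n\sim\log d$, and so $r\sim L(n)$. Since $|kD|\leq(kd)^r$, we deduce from \eqref{Dsize} that
\begin{equation}\label{Dsum}
|kD|\leq n\,k^r(r+1)^d\leq n\,k^{(1+o(1))L(n)},
\end{equation}
uniformly in $k\geq2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\theta_1,\dots,\theta_r$ be the roots of a monic integer polynomial with Galois group $\Sym(r)$. After adding a large integer to all the roots, we may assume that their sum is non-zero and that their product is not $0$ or $\pm1$.

We claim that the $\theta_i$ are linearly independent over $\Q$ and also multiplicatively independent. The relations of either kind span a $\Sym(r)$-submodule of $\Q^r$. A non-zero submodule contains $(1,\dots,1)$ or $(1,-1,0,\dots,0)$. The first vector is excluded by our normalisation. The second is not an additive relation, as $\theta_1\neq\theta_2$. If a non-zero multiple of it were a multiplicative relation, then $\theta_1^\ell=\dots=\theta_r^\ell$ for some $\ell\geq1$. This common value would be rational and the Galois group would be solvable, which is false for $r\geq5$. This proves the claim.

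Now put
\[
A=\Big\{\sum_{i=1}^ra_i\theta_i: a\in D\Big\}\quad\text{and}\quad B=\Big\{\prod_{i=1}^r\theta_i^{a_i}:a\in D\Big\}.
\]
Each of these is a single Galois orbit of size $n$, and no quotient of distinct elements of $B$ is a root of unity. By independence, $|kA|=|B^{(k)}|=|kD|$, and \eqref{Dsum} finishes the proof.
\end{proof}

\begin{example}\label{ssexample}
Put $N=(2d)^r$ and map $a\in D$ to $1+\sum_ia_i(2d)^{i-1}$. No carries occur when two such digit strings are added, so the image is a homogeneous subset of $\{1,\dots,N\}$. By \eqref{Dsize}, its size is at least $N2^{-r}(r+1)^{-d}=N2^{-(1+o(1))L(N)}$. Thus Corollary \ref{homog} is sharp.
\end{example}

\begin{example}\label{bexample}
Let $b\geq4$ and $\ell\geq1$. Take $\ell$ polynomials of degree $b$ with Galois group $\Sym(b)$ and with linearly disjoint splitting fields. Let $\theta_{j,1},\dots,\theta_{j,b}$ be the roots of the $j$-th polynomial, shifted so that their sum is non-zero. As above, these $b$ roots are linearly independent. Put
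\[
\alpha=\alpha_1+\dots+\alpha_\ell,\quad\text{where}\quad\alpha_j=\sum_{i=1}^bi\,\theta_{j,i}.
\]
Taking traces to the $j$-th splitting field shows that an automorphism which fixes $\alpha$ also fixes $\alpha_j$. Hence $\alpha$ has degree $n=(b!)^\ell$. Its Galois group $\Sym(b)^\ell$ has no section isomorphic to $\Alt(b+1)$. Since $b!\geq(b/e)^b$, its set of conjugates $A$ satisfies
\[
|A+A|\leq(2b)^{b\ell}\leq(2e)^{b\ell}\,n\leq n^{1+O(1/\log b)}.
\]
So the exponent in Theorem \ref{sections} is optimal apart from the value of $c$.
\end{example}

\end{document}
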